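# Charge-Resolved Vortex Velocity Pair Correlations in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint velocity distribution of two point defects with prescribed charges is obtained for the n-vector model in d = n dimensions, within the gaussian closure theory of phase ordering. For every n, every separation and all velocities, the distribution and its normalization reduce to single integrals of elementary functions. At small separation R the limiting distributions are found explicitly. For opposite charges the approach speed scales as 1/R, and its coefficient follows a Student law centered at exactly 2 in every dimension. Like charges move in a common direction with speeds of order 1/R², and on average they also approach each other.

## I. INTRODUCTION

A quenched system with as many order parameter components as space dimensions coarsens by annihilating point defects of charge ±1 [1]. We call these defects vortices for every n. How two vortices move depends first of all on whether their charges agree. This paper therefore asks: given vortices of charges $q_1$ and $q_2$ a distance $R$ apart, what is the probability that their velocities are $\vec v_1$ and $\vec v_2$?

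Mazenko [2] answered the version of this question in which the charges are summed over, with explicit results for $n=2$. He left open the separation by charge, because the required gaussian integral contains absolute values of two correlated determinants. He also left the normalization to numerical work. Both problems are solved here for all $n$, in Eqs. (12) and (14). The mean velocity at every separation is given in Eq. (17).

At short distances the results are simple. Set the diffusion constant to one and let $n\ge2$. In its center of mass frame, each member of a vortex-antivortex pair moves toward the other with speed $w/R$, where $w$ has the limiting density

$$
P(w)=\frac{1}{\pi\sqrt{n-1}}\left[1+\frac{(w-2)^2}{4(n-1)}\right]^{-2}. \tag{1}
$$

Thus the mean and the most probable value of $w$ are exactly 2. The value 2.19 found in Ref. [2] is recovered as the maximum along one line through the full distribution.

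Like charges behave differently. Their pair correlation is proportional to $R^{5-n}$, and their velocities along the joining axis have the same sign and are of order $R^{-2}$. This leading motion has zero mean. The mean velocity is of order $1/R$ and points toward the partner.

The calculation rests on a long line of work. Halperin [3] and Liu and Mazenko [4] represented defects as zeros of a gaussian field and computed their charge correlations. Mazenko [5] found the velocity distribution of one vortex, and Bray [6] explained its tail by a scaling argument. Static correlations were separated by charge for $n=2$ by Mazenko and Wickham [7] and, for random waves, by Berry and Dennis [8]. For general $n$, Ref. [7] and Bleher, Homma and Roeder [9] treat the unsigned correlation at small and large distances. Related short-distance estimates for critical points are given in Ref. [10].

The closest recent work is that of Bucher et al. [11], who measured the charge-resolved distribution of the longitudinal relative velocity of optical vortices. Their theoretical distribution is for two dimensions and is evaluated by gaussian sampling. Section IV.D gives an exact one-dimensional integral for the full two-velocity distribution in that setting as well.

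The main technical step is an evaluation of the signed and absolute moments of two correlated gaussian determinants. Genest, Ouimet and Richards [12] expressed closely related Wishart moments as hypergeometric functions of matrix argument, which are infinite sums over partitions. Appendix A shows that the functions needed here are single integrals, whatever the size of the matrices.

## II. ORDER PARAMETER DYNAMICS

After a quench to zero temperature, the nonconserved order parameter obeys

$$
\partial_t\vec\psi=\Gamma\left(c\nabla^2\vec\psi-\partial V/\partial\vec\psi\right),
$$

where $V$ is an $O(n)$ symmetric potential. The potential term vanishes at a zero of $\vec\psi$.

We adopt the closure used in Ref. [2]. Near its zeros, $\vec\psi$ is replaced by a centered gaussian field $m$ with the Ohta-Jasnow-Kawasaki (OJK) correlation function [13,14]. We measure lengths in units of $L=2\sqrt{\Gamma ct}$ and velocities in units of $\Gamma c/L$. The amplitude of $m$ does not affect its zeros, so we take

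$$
\langle m_\nu(1)m_{\nu'}(2)\rangle=\delta_{\nu\nu'}f,\qquad f=e^{-x^2/2},\qquad \vec x=(\vec r_1-\vec r_2)/L. \tag{2}
$$

This closure is the only approximation in the paper. The Fourier transform of $f$ is positive, so distinct partial derivatives of $m$ at two different points have a nonsingular joint covariance.

## III. TOPOLOGICAL DEFECTS

### A. Densities

Let $\xi_{\nu\mu}=\nabla_\mu m_\nu$ and $\mathcal D=\det\xi$. The charge of a zero of $m$ is the sign of $\mathcal D$. With $(y)_+=\max(y,0)$, the density of vortices of charge $q$ and the pair correlation at $x>0$ are

$$
n_q=\delta(m)\,(q\mathcal D)_+,\qquad C_{q_1q_2}(x)=\langle n_{q_1}(1)\,n_{q_2}(2)\rangle .
$$

Averages containing δ-functions have their Kac-Rice meaning [15]: the probability density of the constrained variables times the conditional average of the other factors.

### B. Vortex Velocities

The velocity of a vortex is [5]

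$$
v=-\xi^{-1}b,\qquad b=\nabla^2m. \tag{3}
$$

We seek the probability density $P_{q_1q_2}$ defined by

$$
C_{q_1q_2}P_{q_1q_2}(u_1,u_2)=\big\langle n_{q_1}(1)\,\delta(u_1-v(1))\;n_{q_2}(2)\,\delta(u_2-v(2))\big\rangle . \tag{4}
$$

Reversing one component of $m$ reverses both charges and preserves both velocities. Hence Eq. (4) depends on the charges only through $q_1q_2$.

## IV. CALCULATION OF THE CHARGE-RESOLVED VELOCITY DISTRIBUTION

### A. General Development

Put $y(i)=b(i)+n\,m(i)+\xi(i)u_i$. The term $n\,m$ vanishes at a vortex and serves only to simplify the covariances. At a vortex,

$$
\delta(u_i-v(i))=|\mathcal D(i)|\,\delta(y(i)).
$$

As in Refs. [2,5], fixing a velocity thus supplies a second power of the Jacobian. Now $(q\mathcal D)_+^2=(\mathcal D^2+q\mathcal D|\mathcal D|)/2$, and the terms linear in one charge average to zero. Therefore

$$
C_{q_1q_2}P_{q_1q_2}=\frac{\big\langle \mathcal D(1)^2\mathcal D(2)^2+q_1q_2\,\mathcal D(1)\mathcal D(2)\,|\mathcal D(1)\mathcal D(2)|\big\rangle_\Lambda}{4(2\pi)^{2n}(\det M)^{n/2}} . \tag{5}
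$$

Here $M$ is the covariance of one component of $(m(1),m(2),y(1),y(2))$. The average is conditioned on these four vectors vanishing. Under this conditioning the rows of $(\xi(1),\xi(2))$ are independent centered gaussians with a common $2n\times2n$ covariance $\Lambda$.

Both matrices follow by differentiating Eq. (2) and using $(\nabla^2+n)f=x^2f$. Define

$$
e_1=x^2-u_1\cdot\vec x,\qquad e_2=x^2+u_2\cdot\vec x,\qquad e_3=e_1e_2+2n+(u_1-2\vec x)\cdot(u_2+2\vec x).
$$

Then

$$
M=\begin{pmatrix}1&f&0&e_2f\\ f&1&e_1f&0\\ 0&e_1f&2n+u_1^2&e_3f\\ e_2f&0&e_3f&2n+u_2^2\end{pmatrix}. \tag{6}
$$

The covariance of the two gradients with the four constrained variables is

$$
H=\begin{pmatrix}0&-f\vec x&u_1&f[u_2+(2-e_2)\vec x]\\ f\vec x&0&f[u_1-(2-e_1)\vec x]&u_2\end{pmatrix},
$$

and gaussian conditioning gives

$$
\Lambda=\begin{pmatrix}\Lambda_{11}&\Lambda_{12}\\ \Lambda_{21}&\Lambda_{22}\end{pmatrix}
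=\begin{pmatrix}1&f(1-\vec x\vec x^{\,T})\\ f(1-\vec x\vec x^{\,T})&1\end{pmatrix}-HM^{-1}H^T . \tag{7}
$$

Next choose rotations $O_1,O_2$ such that

$$
O_1^T\Lambda_{11}^{-1/2}\Lambda_{12}\Lambda_{22}^{-1/2}O_2=\rho=\mathrm{diag}(\rho_1,\dots,\rho_n),
$$

where the $\rho_j$ may have either sign. The matrices $A=\xi(1)\Lambda_{11}^{-1/2}O_1$ and $B=\xi(2)\Lambda_{22}^{-1/2}O_2$ each have independent standard normal entries. Their only cross correlations are $\langle A_{\nu j}B_{\nu j}\rangle=\rho_j$.

With $\Delta=1-\rho^2$, Appendix A proves that

$$
\begin{aligned}
\langle\det AB\rangle&=n!\,\det\rho, & \langle|\det AB|\rangle&=n!\,\Phi(\Delta),\\
\langle(\det AB)^2\rangle&=n!\,(n+2)!\,\Phi_u(\Delta), & \langle\det AB\,|\det AB|\rangle&=n!\,(n+2)!\,\det\rho\;\Phi_s(\Delta),
\end{aligned} \tag{8}
$$

where

$$
\Phi(\Delta)=\frac1\pi\int_0^\infty\frac{dT}{\sqrt{T\det(1+T\Delta)}}\int_0^1 d\sigma\,\frac{\sigma\det(1-\sigma\Delta)}{(T+\sigma)^2}, \tag{9}
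$$

$$
\Phi_u(\Delta)=\int_0^1d\sigma\,\sigma\det(1-\sigma\Delta), \tag{10}
$$

$$
\Phi_s(\Delta)=\frac1\pi\int_0^\infty\frac{dT}{(1+T)\sqrt{T\det(1+T\Delta)}}\int_0^1 d\sigma\,\frac{\sigma(1-\sigma)^2\det(1-\sigma\Delta)}{(T+\sigma)^2}. \tag{11}
$$

The inner integrals in Eqs. (9) and (11) are elementary. Each is a rational function of $T$ plus a polynomial times $\ln(1+1/T)$, so only the $T$ integration remains.

Inserting Eq. (8) into Eq. (5) gives the main result:

$$
\boxed{\;C_{q_1q_2}P_{q_1q_2}(u_1,u_2)=\frac{n!\,(n+2)!}{4(2\pi)^{2n}}\,\frac{\det\Lambda_{11}\det\Lambda_{22}}{(\det M)^{n/2}}\Big[\Phi_u(\Delta)+q_1q_2\det\rho\;\Phi_s(\Delta)\Big].\;} \tag{12}
$$

No diagonalization is needed to use it. The functions (9)–(11) are invariant under similarity, so one may substitute

$$
\Delta\to1-\Lambda_{11}^{-1}\Lambda_{12}\Lambda_{22}^{-1}\Lambda_{21},\qquad \det\rho=\frac{\det\Lambda_{12}}{\sqrt{\det\Lambda_{11}\det\Lambda_{22}}}. \tag{13}
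$$

Summing over charges keeps only $\Phi_u$ and gives the quantity studied in Ref. [2]. The term with $\Phi_s$ is the signed distribution left open there.

The OJK form entered only through Eqs. (6) and (7). Equation (12) holds whenever the $n$ components of $(m,\nabla m,b)$ at the two points are independent, identically distributed, centered, nonsingular gaussians. Neither spatial isotropy nor equal times is required.

### B. Normalization and Mean Velocity

Take the first coordinate axis along $\vec x$, and use $L$ and $T$ as labels for longitudinal and transverse components. Write $\xi(i)=(p_i,G_i)$, where the column $p_i$ is the longitudinal derivative of $m$ and $G_i$ is $n\times(n-1)$.

Now condition only on $m(1)=m(2)=0$. Columns belonging to different directions are then independent. The transverse entries have variance 1 and correlation $f$ between the two points. The longitudinal entries have variance and correlation

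$$
S_L=1-\frac{x^2f^2}{1-f^2},\qquad \rho_L=\frac{f(1-f^2-x^2)}{1-f^2-x^2f^2}.
$$

The first line of Eq. (8) gives

$$
C_{q_1q_2}(x)=\frac{n!\,S_L}{4(2\pi)^n(1-f^2)^{n/2}}\Big[\Phi(\Delta_0)+q_1q_2\,\rho_Lf^{\,n-1}\Big], \tag{14}
$$

with $\Delta_0=\mathrm{diag}(1-\rho_L^2,1-f^2,\dots,1-f^2)$. This normalizes Eq. (12), and it extends the static result of Ref. [7] to every $n$.

For the mean velocity, let $\varphi$ be the restriction of $m$ to the axis through the two points. Since $f$ factorizes over coordinates, on this axis

$$
\nabla^2m=\varphi''-(n-1)\varphi+\omega h,\qquad \omega=\sqrt{2(n-1)}. \tag{15}
$$

The components of $\varphi$, of $h$ and of the transverse gradient are independent processes, each with covariance $f$.

Let $k=\varphi''+\varphi$. For one component, the two triples $(\varphi_1\pm\varphi_2,\;p_1\mp p_2,\;k_1\pm k_2)/\sqrt2$ are independent of each other. Within a triple the needed covariances are

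$$
\langle\varphi\varphi\rangle=1\pm f,\quad\langle\varphi p\rangle=\mp xf,\quad\langle pp\rangle=1\mp(1-x^2)f,\quad\langle k\varphi\rangle=\pm x^2f,\quad\langle kp\rangle=\pm(2x-x^3)f .
$$

Given the zeros and both gradients, the mean of $b(1)$ is therefore

$$
\tfrac12\lambda_+(p_1-p_2)+\tfrac12\lambda_-(p_1+p_2),\qquad \lambda_\pm=\pm\frac{xf\,(2\pm2f-x^2)}{1-f^2\pm x^2f}. \tag{16}
$$

By Eq. (3), it remains to find the average $X$ of $[\xi(1)^{-1}p_2]_L$ with the weight $W=(q_1\mathcal D(1))_+(q_2\mathcal D(2))_+$. Write $\mathcal D(i)=N_i\cdot p_i$, where $N_i$ is the cofactor vector of $G_i$. Also write $p_2=\rho_Lp_1+\tilde p$, with $\tilde p$ independent of $p_1$. Gaussian integration by parts in $\tilde p$ gives

$$
(X-\rho_L)\langle W\rangle=(1-\rho_L^2)\,S_L\Big\langle N_1\cdot N_2\,\frac{\partial^2W}{\partial\mathcal D(1)\,\partial\mathcal D(2)}\Big\rangle=(1-\rho_L^2)\frac{\partial\langle W\rangle}{\partial\rho_L}.
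$$

Hence, at every separation,

$$
\begin{aligned}
\langle u_1^L\rangle&=-\langle u_2^L\rangle=-\tfrac12\lambda_+(1-X)-\tfrac12\lambda_-(1+X),\\
X&=\rho_L+(1-\rho_L^2)\frac{\partial}{\partial\rho_L}\ln\big[\Phi(\Delta_0)+q_1q_2\rho_Lf^{\,n-1}\big].
\end{aligned} \tag{17}
$$

The derivative is taken at fixed $f$. A negative $\langle u_1^L\rangle$ means that the vortices approach.

### C. Large x Limit

As $x\to\infty$ at fixed velocities, $\Lambda_{12}\to0$ and $\det\Lambda_{ii}\to2n/(2n+u_i^2)$. Also $\det M\to\prod_i(2n+u_i^2)$ and $\Phi_u\to1/[(n+1)(n+2)]$. Equation (12) becomes

$$
C_{q_1q_2}P_{q_1q_2}\to\prod_{i=1}^2\frac{n\cdot n!}{(2\pi)^n}\,(2n+u_i^2)^{-(n+2)/2}. \tag{18}
$$

Each factor is the single-vortex distribution of Ref. [5] times the density of one charge.

### D. n = d = 2 Case

For $n=2$ one has $\det(1+T\Delta)=1+T\,\mathrm{tr}\Delta+T^2\det\Delta$, and Eq. (8) gives

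$$
\langle(\det AB)^2\rangle=4\,(1+\rho_1^2+\rho_2^2+3\rho_1^2\rho_2^2).
$$

In Sec. IV.D of Ref. [2] the two middle terms appear with the opposite sign. The sign here is confirmed by $\langle(\det A)^4\rangle=24$. The difference does not affect the small-$x$ curve of that paper, where both $\rho_j^2\to1$.

In two dimensions we can also drop the independence of the components. This is needed for random waves [8,11], where $\psi=m_1+im_2$ is a circular complex gaussian field whose space-time covariance need not be real.

Put $y(i)=(\partial_t+u_i\cdot\nabla)\psi(i)$. Let $M$ be the hermitian covariance of $(\psi(1),\psi(2),y(1),y(2))$, assumed nonsingular. Let $\Lambda$ be the conditional hermitian covariance of $(\nabla\psi(1),\nabla\psi(2))$. The Jacobian is the hermitian form $\mathcal D=\frac12\nabla\psi^\dagger\sigma_y\nabla\psi$, with $\sigma_y$ the Pauli matrix. For small $\mathrm{Re}\,s_i$ it follows that

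$$
\big\langle e^{s_1q_1\mathcal D(1)+s_2q_2\mathcal D(2)}\big\rangle_\Lambda=\frac1Q,\qquad Q=\det\left[1-\tfrac12\Lambda\,(q_1s_1\sigma_y\oplus q_2s_2\sigma_y)\right].
$$

As in the static calculation of Ref. [8], we use an integral representation of the Jacobian factors:

$$
(D)_+^2=\frac1{\pi i}\int_{\epsilon-i\infty}^{\epsilon+i\infty}\frac{ds}{s^3}\,e^{sD}.
$$

For small $\epsilon>0$ all integrals converge absolutely. The constrained variables have density $1/(\pi^4\det M)$ at zero. Closing the $s_2$ contour to the right gives

$$
C_{q_1q_2}P_{q_1q_2}=\frac{2i}{\pi^5\det M}\int_{\epsilon-i\infty}^{\epsilon+i\infty}\frac{ds_1}{s_1^3}\sum_{\mathrm{Re}\,s_2>\epsilon}\mathrm{Res}_{s_2}\frac{1}{s_2^3\,Q}. \tag{19}
$$

Since $Q$ is at most quadratic in $s_2$, the residues are explicit.

### E. Opposite Charges at Small x

We return to the OJK field and take $n\ge2$. Limits of distributions are meant in the weak sense. With the upper sign referring to vortex 1, define new variables by

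$$
p_{1,2}=\pm\frac x2\Big(a\pm\frac x6a'\Big),\qquad G_{1,2}=G\pm\frac x2G',\qquad b(1,2)=b\pm\frac x2b' . \tag{20}
$$

The constraint $m(1)=m(2)=0$ sets $(\varphi_1+\varphi_2)/2$ and $(\varphi_1-\varphi_2)/x$ to zero. On the constraint,

$$
a=\frac{p_1-p_2}{x},\qquad a'=\frac{6}{x^2}\Big[p_1+p_2-\frac{2(\varphi_1-\varphi_2)}x\Big].
$$

As $x\to0$ these four combinations converge in mean square to $\varphi,\varphi',\varphi'',\varphi'''$ at the midpoint. Together with Eq. (15), this shows that the conditional covariance of the variables (20) converges. In the limit,

$$
b=a+\omega h,\qquad b'=a'+\omega h', \tag{21}
$$

and the entries of $a,a',G,G',h,h'$ are independent, with variances $2,6,1,1,1,1$ respectively. This limit is nonsingular. For small $x$ the densities therefore converge pointwise and are bounded by one fixed gaussian.

The Jacobians are

$$
\mathcal D(1,2)=\pm\frac x2E_{1,2},\qquad E_{1,2}=\det\Big(a\pm\frac x6a',\,G_{1,2}\Big). \tag{22}
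$$

Both $E_i$ tend to $\sqrt2\det Z$, where $Z=(a/\sqrt2,G)$ is a standard gaussian matrix. By dominated convergence, opposite charges are described by the limiting gaussian law with weight $(\det Z)^2/n!$, and

$$
C_{+-}(x)\simeq\frac{n!}{4(2\pi)^n}\,x^{2-n}. \tag{23}
$$

This is the short-distance behavior known for the unsigned correlation [9].

Write the velocities as

$$
u^L_{1,2}=V_L\mp\frac wx,\qquad u^T_{1,2}=V_T\pm\frac x2Y .
$$

The sum and difference of the equations $\xi(i)u_i=-b(i)$ are

$$
\begin{aligned}
-\tfrac12wa+GV_T+x^2\big(\tfrac1{12}V_La'+\tfrac14G'Y\big)&=-b,\\
V_La+GY-\tfrac16wa'+G'V_T&=-b'.
\end{aligned}
$$

At $x=0$ this linear system is invertible whenever $\det Z\ne0$, so its solution converges. Define

$$
z=\frac1\omega\Big(\frac{2-w}{\sqrt2},\,V_T\Big),\qquad z'=\frac1s\big(\sqrt2\,V_L,\,Y\big),\qquad s^2=\frac{(w-6)^2}6+\omega^2+V_T^2 . \tag{24}
$$

By Eq. (21) the limiting equations are $Zz=-h$ and $Zz'=-\tilde h$, where

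$$
s\,\tilde h=(1-w/6)\,a'+\omega h'+G'V_T .
$$

The pair $(Z,h)$ determines $w$ and $V_T$. Given this pair, $\tilde h$ is a standard normal vector. The joint density of $z$ and $z'$ is therefore

$$
\frac{\big\langle(\det Z)^4\,e^{-|Zz|^2/2-|Zz'|^2/2}\big\rangle}{n!\,(2\pi)^n}.
$$

Rescale the rows of $Z$ by $(1+zz^T+z'z'^T)^{-1/2}$ and use $\langle(\det Z)^4\rangle=n!(n+2)!/2$. This gives the limiting law of all $2n$ velocity components:

$$
P_{+-}(z,z')=\frac{(n+2)!}{2(2\pi)^n}\Big[(1+z^2)(1+z'^2)-(z\cdot z')^2\Big]^{-(n+4)/2}. \tag{25}
$$

Let $N$ be the unit normal to the columns of $G$. Then $z_1=-\sqrt2\,N\cdot h/N\cdot a$, and the weight depends on $a$ only through the factor $(N\cdot a)^2$. Thus $z_1$ is a standard normal variable divided by an independent chi variable with three degrees of freedom. Its density is $(2/\pi)(1+z_1^2)^{-2}$. Since $w=2-2\sqrt{n-1}\,z_1$, this proves Eq. (1).

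To compare with Ref. [2], take $n=2$ and restrict Eq. (25) to the line $V_L=V_T=Y=0$. Including the Jacobian $s^{-2}$ from Eq. (24), the density on this line is proportional to

$$
\Big(1-\frac w4+\frac{w^2}{48}\Big)^{-1}\Big(1-\frac w2+\frac{w^2}8\Big)^{-3}.
$$

This is the function $f_\beta^2/f_L^3$ of Ref. [2]. Its maximum is the real root of $w^3-13w^2+62w-84=0$, which is $2.19$. The shift from 2 comes entirely from the factor $s^{-2}$.

Equation (25) also shows that the center of mass velocity keeps a width of order one. It is small compared with $w/x$, but it does not tend to zero as stated in Ref. [2].

### F. Like Charges at Small x

By Eq. (22), like charges require $E_1E_2<0$, so $a$ must lie close to the span of $G$. Orient $N$ so that $J=\det(N,G)>0$, and write

$$
a=x\alpha N+a_\parallel,\qquad a_\parallel=G\beta,\qquad g=\tfrac16a'-\tfrac12G'\beta,\qquad\gamma=N\cdot g .
$$

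Then $da=x\,d\alpha\,da_\parallel$ and $a\pm xa'/6=G_{1,2}\beta+x(\alpha N\pm g)$. At fixed values of the new variables,

$$
x^{-2}\mathcal D(1,2)\to\tfrac12J(\gamma\pm\alpha).
$$

The limiting density of $N\cdot a$ at zero is $(4\pi)^{-1/2}$. Setting $\alpha=\gamma\theta$, the combined weight of the two like-charge sectors is therefore

$$
\frac{x^5}{4\sqrt{4\pi}}\;J^2|\gamma|^3\,(1-\theta^2)\,d\theta,\qquad|\theta|<1, \tag{26}
$$

times the limiting gaussian law of the other variables. Appendix B justifies taking this limit under the integral.

We now average over those variables. One has $\langle J^2\rangle=n!$. Under the weight $J^2/n!$, the density of $\beta$ is proportional to

$$
\langle J^3e^{-|G\beta|^2/4}\rangle\propto(1+\beta^2/2)^{-(n+3)/2}.
$$

Write $\beta=\sqrt2\,\hat e\tan\phi$, with $\hat e$ a uniformly distributed transverse unit vector. Then $\phi\in(0,\pi/2)$ has density $\frac12(n^2-1)\sin^{n-2}\phi\cos^3\phi$. Given $G$ and $\beta$, the variable $\gamma$ is normal with variance

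$$
\frac16+\frac{\beta^2}4=\frac{1+2\sin^2\phi}{6\cos^2\phi}. \tag{27}
$$

Define

$$
I_n=\int_0^{\pi/2}\!\sin^{n-2}\phi\,(1+2\sin^2\phi)^{3/2}d\phi,\qquad
I_n'=\int_0^{\pi/2}\!\sin^{n-2}\phi\,\cos^2\phi\,(1+2\sin^2\phi)^{1/2}d\phi .
$$

Under the weight $J^2/n!$ we then have

$$
\langle|\gamma|^3\rangle=\sqrt{2/\pi}\;6^{-3/2}(n^2-1)I_n,\qquad \langle|\gamma|\rangle/\langle|\gamma|^3\rangle=3I_n'/I_n .
$$

Multiply Eq. (26) by $(2\pi x)^{-n}$ from the constraint, and by $1/2$ to select one sector. Integration gives

$$
C_{++}(x)\simeq\frac{(n-1)\,(n+1)!\,I_n}{72\sqrt3\,\pi\,(2\pi)^n}\;x^{5-n}. \tag{28}
$$

In the same variables the velocity equations are

$$
\frac{x^2}2\,u^L_{1,2}\,(g\pm\alpha N)+G_{1,2}\Big(u^T_{1,2}\pm\frac x2\beta\,u^L_{1,2}\Big)=-b(1,2).
$$

For $|\theta|<1$, both $x^2u^L$ and the vector in large parentheses have finite limits. Projecting on $N$ gives

$$
x^2u^L_{1,2}\to\frac{K}{1\pm\theta},\qquad x\,u^T_{1,2}\to\mp\frac{\hat e\tan\phi}{\sqrt2}\,\frac K{1\pm\theta}, \tag{29}
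$$

with $K=-2\omega N\cdot h/\gamma$. Under the weight $|\gamma|^3$, the ratio of $|\gamma|$ to the square root of the variance (27) is a chi variable with four degrees of freedom. Therefore

$$
K=\sqrt{12(n-1)}\;\frac{\zeta\cos\phi}{\sqrt{1+2\sin^2\phi}}. \tag{30}
$$

The variables $\theta,\zeta,\phi,\hat e$ are independent, and the first three have the densities

$$
\tfrac34(1-\theta^2),\qquad \tfrac38(1+\zeta^2/4)^{-5/2},\qquad I_n^{-1}\sin^{n-2}\phi\,(1+2\sin^2\phi)^{3/2}. \tag{31}
$$

Equations (29)–(31) specify the limiting law. Since $|\theta|<1$, the two longitudinal velocities have the same sign with probability tending to one.

This law is symmetric in $K$, so the mean velocity must be taken from Eq. (17). As $x\to0$, one has $x\lambda_+\to2$ and $x\lambda_-\to6$. Hence $x\langle u_1^L\rangle\to-4-2\lim X$. Since $p_2=-p_1+x^2a'/6$,

$$
[\xi(1)^{-1}p_2]_L=-1+\frac{x^2\det(a',G_1)}{6\,\mathcal D(1)} . \tag{32}
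$$

For opposite charges the last term has average $O(x)$, and $x\langle u_1^L\rangle\to-2$.

For like charges the last term tends to $N\cdot a'/[3\gamma(1+\theta)]$. Its average with the weight (26) is

$$
\frac{\langle J^2\,N\cdot a'\,\gamma|\gamma|\rangle}{2\langle J^2|\gamma|^3\rangle}=\frac{\langle J^2|\gamma|\rangle}{\langle J^2|\gamma|^3\rangle}=\frac{3I_n'}{I_n}.
$$

The first equality is gaussian integration by parts, using that $N\cdot a'$ and $\gamma$ have covariance 1. Thus

$$
x\langle u_1^L\rangle_{++}\to-\Big(2+\frac{6I_n'}{I_n}\Big). \tag{33}
$$

At small separation, like charges approach each other faster on average than opposite charges do.

## V. DISCUSSION

Equations (12) and (14) determine the equal-time statistics of the positions, charges and velocities of two point defects in the gaussian closure theory.

The short-distance law can be checked against the single-vortex tail. Let $\mathcal A$ be the area of the unit sphere in $n$ dimensions. By Eq. (18), the density of vortices faster than a large speed $U$ is asymptotically $\mathcal A\,n\cdot n!/[(2\pi)^nU^2]$. Counting instead the vortices with an opposite partner at $x<|w|/U$, Eq. (23) gives $\mathcal A\,n!\langle w^2\rangle/[4(2\pi)^nU^2]$. Equation (1) has $\langle w^2\rangle=4n$, so the two agree. Bray's picture of the tail [6] thus reproduces its amplitude as well as its exponent.

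Two results offer sharp tests of the closure itself. First, by Eq. (1), a fraction

$$
\frac1\pi\Big(\arctan\sqrt{n-1}-\frac{\sqrt{n-1}}n\Big)
$$

of close vortex-antivortex pairs are separating. For $n=2$ this is $1/4-1/(2\pi)$.

Second, the depletion of like charges in two dimensions has been read as a sign of repulsion [2,7], yet Eq. (33) shows a mean inward drift. A natural interpretation is that $x^2\gamma(1\pm\theta)/2$ are the slopes of the cubic $\gamma(r^2-x^2/4)(r+\theta x/2)$ at its outer roots. The middle root then represents a vortex of opposite charge between the tagged pair. These are exact properties of the gaussian theory, and we do not claim them for the full Ginzburg-Landau dynamics.

The method relies on square gradient matrices at two points. String defects, and charge-resolved correlations of three or more vortices, are not covered.

## APPENDIX A: GAUSSIAN AVERAGES

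We prove Eq. (8). Write $B=A\rho+Z\Delta^{1/2}$, where $A$ and $Z$ are independent standard gaussian matrices and $\Delta=\mathrm{diag}(\delta_j)$. By continuity we may assume $|\rho_j|<1$.

For independent, identically distributed rows, expanding both determinants shows that $\langle\det AB\rangle$ is $n!$ times the determinant of the cross covariance of a row. This is the first identity.

### 1. The square

Expand $\det B$ by columns, and let $I$ be the set of columns taken from $Z$. Given $A$, terms with different $I$ are orthogonal. A term with $|I|=l$ has conditional mean square

$$
l!\,\prod_{j\in I}\delta_j\prod_{j\notin I}\rho_j^2
$$

times the Gram determinant of the other $n-l$ columns of $A$.

By Gram-Schmidt, this Gram determinant is $\prod_{k>l}\chi_k^2$ and $(\det A)^2=\prod_{k=1}^n\chi_k^2$, with the same independent chi variables. Their product has mean $n!(n+2)!/(l+2)!$. Finally,

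$$
\frac{l!}{(l+2)!}=\int_0^1\sigma(1-\sigma)^l\,d\sigma .
$$

The sum over $I$ produces $\prod_j[\rho_j^2+(1-\sigma)\delta_j]=\det(1-\sigma\Delta)$. This proves the formula containing $\Phi_u$.

### 2. The absolute value

We use four standard facts about hypergeometric functions of an $n\times n$ matrix argument, all from Muirhead [16].

(i) *Theorem 10.3.7.* If $B$ has mean $\bar B$ and independent gaussian rows of covariance $\Delta$, then

$$
\langle|\det B|\rangle=\langle|\det Z|\rangle\,(\det\Delta)^{1/2}\,{}_1F_1\big(-\tfrac12;\tfrac n2;-\tfrac12\Delta^{-1}\bar B^T\bar B\big).
$$

(ii) *Theorems 7.2.7 and 7.3.4.* For $a>(n-1)/2$ and small symmetric $Y$, the average of ${}_1F_1(b;c;YS)$ over positive matrices $S$ with density proportional to $e^{-\mathrm{tr}S}(\det S)^{a-(n+1)/2}$ is ${}_2F_1(a,b;c;Y)$.

(iii) *Theorem 7.4.3.* ${}_2F_1(a,b;c;Y)=\det(1-Y)^{-b}\,{}_2F_1\big(c-a,b;c;-Y(1-Y)^{-1}\big)$.

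(iv) *Theorem 7.5.5.* As a function of the eigenvalues $y_i$, ${}_2F_1(a,b;c;Y)$ is the unique symmetric function that is analytic at $0$, equals 1 there, and is annihilated for every $i$ by

$$
y_i(1-y_i)\partial_i^2+[c-(a+b+1)y_i]\partial_i-ab+\frac12\sum_{j\ne i}\frac{y_j\,[(1-y_i)\partial_i-(1-y_j)\partial_j]}{y_i-y_j}.
$$

Apply (i) at fixed $A$. Then apply (ii) with $S=A^TA/2$, where the weight $|\det A|$ makes $a=(n+1)/2$. Finally apply (iii). For small $\rho$ this gives

$$
\langle|\det AB|\rangle=\langle|\det Z|\rangle^2\;{}_2F_1\big(-\tfrac12,-\tfrac12;\tfrac n2;\rho^2\big). \tag{A1}
$$

This is the formula of Ref. [12], which is stated there for nonsingular joint Wishart matrices.

We now show that $\Phi$ satisfies the equations in (iv). Identifying an integral through this system is the method of Kaneko [17]; see Ref. [18] for deformed versions. In the variables $\delta_j=1-y_j$, with $\partial_j=\partial/\partial\delta_j$, the operators are

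$$
\mathcal L_i=\delta_i(1-\delta_i)\partial_i^2-\frac n2\partial_i-\frac14+\frac12\sum_{j\ne i}(1-\delta_j)\frac{\delta_i\partial_i-\delta_j\partial_j}{\delta_i-\delta_j}.
$$

Put $t=-\sigma$. Then $\pi\Phi$ is the integral over $T>0$ and $-1<t<0$ of

$$
\Omega=\frac{-t}{\sqrt T\,(T-t)^2}\prod_jF_j,\qquad F_j=\frac{1+t\delta_j}{\sqrt{1+T\delta_j}} .
$$

Take the $\delta_j$ distinct and in $(0,1)$. Fix $i$ and set

$$
\delta=\delta_i,\qquad\varepsilon=1-\delta,\qquad\tau=\frac T{1+T\delta},\qquad\eta=\frac t{1+t\delta},
$$

$$
U(r)=\frac{r(1+r)}{1+r\delta},\qquad\mathcal U=U(T)\partial_T+U(t)\partial_t .
$$

Then $\partial_i\ln F_i=\eta-\tau/2$ and $\partial_i^2F_i/F_i=\frac34\tau^2-\tau\eta$. For $j\ne i$,

$$
(1-\delta_j)\,\frac{\delta_i\partial_i\ln F_i-\delta_j\partial_j\ln F_j}{\delta_i-\delta_j}=\partial_i\ln F_i-\mathcal U\ln F_j .
$$

By linearity it is enough to check this for a factor $1+r\delta_j$, with $r=T$ or $t$. Both sides then equal $r(1-\delta_j)/[(1+r\delta_i)(1+r\delta_j)]$. It follows that

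$$
\frac{\mathcal L_i\Omega}\Omega=\delta\varepsilon\Big(\frac34\tau^2-\tau\eta\Big)-\frac\eta2+\frac\tau4-\frac14-\frac12\sum_{j\ne i}\mathcal U\ln F_j . \tag{A2}
$$

On the other hand,

$$
\frac{\partial_T[U(T)\Omega]+\partial_t[U(t)\Omega]}\Omega=U'(T)+U'(t)-\frac{U(T)}{2T}+\frac{U(t)}t-2\,\frac{U(T)-U(t)}{T-t}+\sum_j\mathcal U\ln F_j . \tag{A3}
$$

The terms on the right are given by

$$
\frac{U(T)}T=1+\varepsilon\tau,\qquad U'(T)=1+\varepsilon\tau(2-\delta\tau),
$$

by the same formulas with $(t,\eta)$ in place of $(T,\tau)$, and by

$$
\frac{U(T)-U(t)}{T-t}=1+\varepsilon(\tau+\eta-\delta\tau\eta),\qquad \mathcal U\ln F_i=\delta\eta(1+\varepsilon\eta)-\frac12\delta\tau(1+\varepsilon\tau).
$$

Thus (A3) equals

$$
\frac12-\frac\tau2+\eta-\frac32\delta\varepsilon\tau^2+2\delta\varepsilon\tau\eta+\sum_{j\ne i}\mathcal U\ln F_j,
$$

which is $-2$ times (A2). Hence

$$
\mathcal L_i\Omega=-\tfrac12\,\partial_T[U(T)\Omega]-\tfrac12\,\partial_t[U(t)\Omega]. \tag{A4}
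$$

The function $\Omega$ is integrable, because $0<F_j\le1$ and

$$
\int_0^1d\sigma\int_0^\infty\frac{\sigma\,dT}{\sqrt T\,(T+\sigma)^2}=\frac\pi2\int_0^1\frac{d\sigma}{\sqrt\sigma}=\pi . \tag{A5}
$$

Each term on the right of (A4), and each $\delta$ derivative used above, is bounded by a constant times $\Omega$. At fixed $t$, $U(T)\Omega$ vanishes at $T=0$ and $T=\infty$. At fixed $T$, $U(t)\Omega$ vanishes at $t=-1$ and $t=0$. Therefore $\mathcal L_i\Phi=0$.

The function $\Phi$ is symmetric, analytic for $\mathrm{Re}\,\delta_j>0$, and positive at $\Delta=1$. By (iv) and (A1), $\langle|\det AB|\rangle$ is a constant multiple of $\Phi(1-\rho^2)$ for small $\rho$. Both sides are analytic for $|\rho_j|<1$, so the relation holds throughout that cube. As $\rho\to1$ the average tends to $\langle(\det A)^2\rangle=n!$, while $\Phi\to1$ by (A5). The constant is therefore $n!$.

### 3. The signed square

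The signed average in dimension $n$ reduces to an absolute average in dimension $n+2$. This shift is an identity of Bochner-Hecke type [19], and we give a direct proof.

Let $\langle\cdot\rangle_r$ denote the average when $(A,B)$ has $r$ independent rows with covariance

$$
\Sigma=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}.
$$

For positive matrices $S_1,S_2$, put $S=S_1\oplus S_2$ and $e_S=\exp[-\frac12\mathrm{tr}(S_1A^TA+S_2B^TB)]$. Then

$$
\langle e_S\rangle_r=\det(1+\Sigma S)^{-r/2}.
$$

Under the weight $e_S$ the rows remain independent, with covariance $(\Sigma^{-1}+S)^{-1}$. By Jacobi's identity for complementary minors, the off-diagonal block of this matrix has determinant

$$
(-1)^n\frac{\det(\Sigma^{-1}+S)_{12}}{\det(\Sigma^{-1}+S)}=\frac{\det\rho}{\det(1+\Sigma S)} .
$$

The equality holds because the numerator on the left is independent of $S$, and the value at $S=0$ is $\det\rho$. Consequently,

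$$
\langle\det AB\;e_S\rangle_n=n!\,\det\rho\;\langle e_S\rangle_{n+2}.
$$

By uniqueness of Laplace transforms, $e_S$ may be replaced by any function of $(A^TA,B^TB)$ of polynomial growth. Choosing the product of the square roots of the two determinants gives

$$
\langle\det AB\,|\det AB|\rangle_n=n!\,\det\rho\,\Big\langle\sqrt{\det A^TA\,\det B^TB}\Big\rangle_{n+2}. \tag{A6}
$$

On the right, complete each $(n+2)\times n$ matrix to a square one by adding two independent standard columns. This multiplies each square root by an independent factor $\chi_1\chi_2$, whose mean is 1. The added columns have $\delta=1$. By part 2, the last average in (A6) equals

$$
(n+2)!\,\Phi(\Delta\oplus1\oplus1)=(n+2)!\,\Phi_s(\Delta).
$$

This completes the proof of Eq. (8).

## APPENDIX B: BOUNDS FOR THE LIKE-CHARGE LIMIT

Section IV.F requires the integrals over $E_1E_2<0$ of two weights:

$$
W=|\mathcal D(1)\mathcal D(2)|,\qquad W'=x^2\,|\det(a',G_1)\,\mathcal D(2)| .
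$$

The second arises from Eq. (32). For upper bounds we may replace the conditional density by a fixed isotropic gaussian, as noted after Eq. (21). Polynomial factors can be absorbed by widening that gaussian. Below, $C$ denotes constants independent of $x$.

Let $\mu$ be the smallest singular value of $G$, and let $d_j$ be the distance of column $j$ from the span of the other columns. Then $\mu^{-2}\le\mathrm{tr}(G^TG)^{-1}=\sum_jd_j^{-2}$. Each $d_j$ is a multiple of a chi variable with two degrees of freedom. Hence $\mathrm{Prob}(\mu\le\epsilon)\le C\epsilon^2$, and $1/\mu$ is integrable.

*The region $\mu\le x\|G'\|$.* This region has measure $O(x^2)$, also with polynomial weights. When $E_1E_2<0$ we have $|E_i|\le|E_1-E_2|$, which is at most $x$ times a polynomial. Both $W$ and $W'$ are then at most $x^4$ times a polynomial. The region contributes $O(x^6)$, which is negligible against the $x^5$ of Eq. (26).

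*The region $\mu>x\|G'\|$.* Write $G_{1,2}=Q_{1,2}G$, with

$$
Q_{1,2}=1\pm\frac x2\,G'(G^TG)^{-1}G^T .
$$

Then $\|Q_i-1\|\le1/2$ and $Q_iN=N$, so

$$
E_{1,2}=xJ\det Q_{1,2}\,\big(\alpha\pm N\cdot Q_{1,2}^{-1}g\big),\qquad \det Q_i>0 .
$$

Like charges therefore require $|\alpha|\le2|g|$. In this range,

$$
x^{-4}W\le CJ^2|g|^2,\qquad x^{-4}W'\le CJ^2|a'||g| .
$$

These bounds do not depend on $x$, and their integrals over $\alpha$ are at most $CJ^2(|g|^3+|a'||g|^2)$. Now $J\le\mu\|G\|^{n-2}$ and $|g|\le|a'|+\|G'\|\,|a_\parallel|/\mu$. The last expression is thus at most a polynomial times $1+1/\mu$, which is integrable. Dominated convergence gives Eq. (26) and the limits (28), (29) and (33).
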